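# Ageing of single particle trajectory averages beyond renewal theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time averages taken in a window $(t_a,t_a+T)$ for jump processes whose waiting times may be correlated with each other and with the jumps. We assume stationarity and ergodicity in the step number, together with moment bounds. We prove that time averages factorise along individual trajectories, obtain their exact lag time dependence, and give a necessary and sufficient condition for an ageing function to exist. That function is always $(1+z)^\beta-z^\beta$, with $z=t_a/T$. If the jump times have a scaling limit with ergodic increments, $\beta$ also fixes the ergodicity breaking parameter at high ages. For the quenched trap model we find the limit law of time averages at every age and in every dimension. In one dimension it is not of Mittag-Leffler type and has no immobile fraction, and the ageing function changes under a bias.

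---

A single long trajectory represents an ensemble only if the system is ergodic and has forgotten its preparation. In glasses, disordered solids and living cells both conditions can fail [1,2]. Time averages then scatter between trajectories and depend on the time $t_a$ that passes between preparation and measurement.

For an observable $F$, a lag time $\Delta$ and a measurement time $T$, the time average is

$$
\overline F(\Delta;t_a,T)=\frac1{T-\Delta}\int_{t_a}^{t_a+T-\Delta}F\big(x(t+\Delta),x(t)\big)\,dt. \tag{1}
$$

The choice $F(x',x)=|x'-x|^2$ gives the time averaged mean squared displacement (TAMSD) $\overline{\delta^2}$. Schulz, Barkai and Metzler [3,4] treated the continuous time random walk (CTRW), whose waiting times are independent with tail exponent $0<\alpha<1$. They found that age enters $\langle\overline F\rangle$ only through the factor $\Lambda_\alpha(t_a/T)$, where $\Lambda_\alpha(z)=(1+z)^\alpha-z^\alpha$, regardless of forces and boundaries. They also argued, with numerical support, that $\xi=\overline{\delta^2}/\langle\overline{\delta^2}\rangle$ is distributed like the normalised number of jumps, so that an aged population splits into mobile and immobile parts. All of this rests on the renewal property. A particle in a static medium lacks that property, because it revisits traps.

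Our central results need no renewals. Let $n(t)$ count the jumps up to time $t$, and put $U(t)=\langle n(t)\rangle$ and $n_a=n(t_a+T)-n(t_a)$. Under the conditions stated below, almost every trajectory obeys

$$
(T-\Delta)\,\overline F=g(\Delta)\,n_a+o\big(n(t_a+T)\big), \tag{2}
$$

with an explicit non-random $g$. An ageing function exists if and only if $U$ varies regularly, that is, $U(at)/U(t)\to a^\beta$ for all $a>0$. In that case, for $T\to\infty$ at fixed $z=t_a/T$,

$$
\big\langle\overline F\big\rangle\sim\Lambda_\beta(z)\,g(\Delta)\,\frac{U(T)}{T}. \tag{3}
$$

The limiting ergodicity breaking parameter $\mathrm{EB}=\langle\xi^2\rangle-1$ grows as

$$
\mathrm{EB}\sim\frac{2\,z^{1-\beta}}{\beta(1+\beta)},\qquad z\to\infty. \tag{4}
$$

Earlier extensions concern particular models or non-aged measurements. The factor $\Lambda_\alpha$ reappears in scaled Brownian motion [5], and Akimoto and Barkai carried the aged renewal law over to intermittent maps with Hopf's ergodic theorem [6]. For the quenched trap model (QTM) at $t_a=0$, Miyaguchi and Akimoto wrote the TAMSD as a sum over jumps, an idea on which we build. Neglecting fluctuations in the numbers of visits to sites, they obtained a modified Mittag-Leffler law [7]. Shafir and Burov recently proposed that time averages self-average at a fixed value of an internal clock, and inferred a universal Mittag-Leffler law [8]. They derived it for the transient QTM. For the recurrent case $d\le2$ they noted that exact results are unknown, and concluded from simulations that the same law applies.

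In this Letter we prove Eqs. (2)–(4) and then settle the recurrent case. In $d=2$ the renewal law holds at all ages. In $d=1$ neither it nor its modification is correct, and we derive the law that replaces them.

*Ageing without renewals.* The particle rests at $x_i\in\mathbb R^d$ during $[t_i,t_{i+1})$, where $0=t_0<t_1<\dots$ are finite. Write $w_i=t_i-t_{i-1}$ and $\delta x_i=x_i-x_{i-1}$. We replace independence by the following condition.

**(A)** Either the sequence $(w_i,x_{i-1})_{i\ge1}$ is stationary and ergodic (confined motion), or $(w_i,\delta x_i)_{i\ge1}$ is, and $F(x',x)$ depends only on $x'-x$ (free motion).

The mean waiting time may be infinite. We fix $\Delta$ and take $F(x,x)=0$. A general observable is reduced to this form by subtracting $F(x,x)$, whose mean is the additive constant in Ref. [3]. Define

$$
y_i(u)=F\big(x(t_i+u),x_{i-1}\big)-F\big(x(t_i+u),x_i\big),
$$

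$$
Y_i=\int_0^\Delta y_i(u)\,du,\qquad Z_i=\int_0^\Delta|y_i(u)|\,du,\qquad g(\Delta)=\langle Y_1\rangle. \tag{5}
$$

By (A), the sequence $(Y_i,Z_i,w_i)$ is stationary and ergodic. For Eq. (2) we need only (A) and $\langle Z_1\rangle<\infty$.

The starting point is the telescoping identity

$$
F\big(x(t+\Delta),x(t)\big)=\sum_{i:\ t<t_i\le t+\Delta}y_i(t+\Delta-t_i).
$$

Insert it into Eq. (1). Jumps outside $(t_a,t_a+T]$ contribute nothing. A jump inside contributes exactly $Y_i$, unless it lies within $\Delta$ of an end of the window. Hence the remainder

$$
R=(T-\Delta)\overline F-g\,n_a
$$

is bounded in modulus by $|\sum(Y_i-g)|$, taken over the window, plus $\sum Z_i$, taken over two edge intervals of length $\Delta$.

To control the edges, put $w_i'=\min(w_i,1)$ and $\kappa=\langle Z_1\rangle/\langle w_1'\rangle$. The jumps in any interval of length $\Delta$ satisfy $\sum w_i'\le\Delta+1$. Therefore $|R|\le n\,\varepsilon_n$, with $n=n(t_a+T)$, $\varepsilon_0=0$, and

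$$
\varepsilon_m=\frac2m\max_{k\le m}\Big|\sum_{i\le k}(Y_i-g)\Big|
+\frac4m\max_{k\le m}\Big|\sum_{i\le k}(Z_i-\kappa w_i')\Big|+\frac{2\kappa(\Delta+1)}m. \tag{6}
$$

Both sums have centred, stationary, ergodic terms. Birkhoff's theorem gives $\varepsilon_m\to0$ almost surely. Since $n(t)\to\infty$, this proves Eq. (2), uniformly in $t_a$.

For ensemble averages we add a moment condition.

**(B)** $\langle Z_1^p\rangle<\infty$ for some $p>1$. Moreover $U$ is finite, and $\langle n(t)^j\rangle=O(U(t)^j)$ as $t\to\infty$ for every $j$.

By the dominated ergodic theorem [9], the supremum of the running averages of a stationary $L^p$ sequence lies in $L^p$. Thus $\sup_m\varepsilon_m\in L^p$, and $\|\varepsilon_{n(t)}\|_p\to0$ by dominated convergence. Hölder's inequality yields

$$
\|R\|_q=o\big(U(t_a+T)\big),\qquad 1\le q<p. \tag{7}
$$

From now on let $g\neq0$. Since $\langle n_a\rangle=U(t_a+T)-U(t_a)$, regular variation of $U$ gives Eq. (3). For $\beta=0$ and $z>0$, it is to be read as $T\langle\overline F\rangle/U(T)\to0$.

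Conversely, suppose that an ageing function exists, meaning that $\langle\overline F(\Delta;zT,T)\rangle/\langle\overline F(\Delta;0,T)\rangle$ has a finite limit for each $z$. By Eq. (7) this ratio equals

$$
\frac{[1+o(1)]\,U((z+1)T)-U(zT)}{[1+o(1)]\,U(T)}.
$$

Induction over integer $z$ shows that $U(kT)/U(T)$ has a finite limit $c_k$ for every integer $k\geq1$. The $c_k$ are nondecreasing and obey $c_{jk}=c_jc_k$, which forces $c_k=k^\beta$. The limit extends to rational ratios by division and to all ratios by monotonicity. So $U$ varies regularly, and no ageing function other than $\Lambda_\beta$ can occur.

*Lag time dependence.* For the CTRW one has $\langle n^j\rangle\le j!\,(1+U)^j$ and, in suitable units, $U\sim t^\alpha/\Gamma(1+\alpha)$. With $f(n)=\langle F(x_n,x_0)\rangle$, Eq. (5) becomes

$$
g(\Delta)=\int_0^\Delta\big\langle f(n(t)+1)-f(n(t))\big\rangle\,dt.
$$

Equation (3) is then the main result of Ref. [3], with a lag function that is now exact even at microscopic $\Delta$.

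More generally, consider free motion from $x_0=0$ in which $\delta x_1$ is independent of the later displacements $x(t_1+u)-x_1$. By (A) the latter are distributed like $x(u)$. Writing $F$ as a function of the displacement, we get

$$
g(\Delta)=\int_0^\Delta\big\langle F(x(t)+\delta x)-F(x(t))\big\rangle\,dt, \tag{8}
$$

where $\delta x$ is an independent jump. This is a relation of Palm–Khinchin type [10]. For centred jumps of variance $\sigma^2$, the TAMSD has $g=\sigma^2\Delta$. Taking also $F_k(x)=e^{ik\cdot x}-1$, Eq. (2) shows that for any fixed $t_a$, almost surely,

$$
\lim_{T\to\infty}\frac{\overline{F_k}}{\overline{\delta^2}}
=\frac{\langle e^{ik\cdot\delta x}\rangle-1}{\sigma^2\Delta}\int_0^\Delta\big\langle e^{ik\cdot x(t)}\big\rangle\,dt. \tag{9}
$$

One trajectory of unknown age thus determines the non-aged ensemble propagator, although ergodicity is broken.

*Distribution of time averages.* To describe the scatter we assume a scaling limit.

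**(C)** There is a regularly varying $b$ of index $\beta\in(0,1)$, with $U=O(b)$, such that $n(Tt)/b(T)\to N(t)$ in finite-dimensional distributions. Here $N(t)=\inf\{u:S(u)>t\}$, and $S$ is right-continuous and strictly increasing from $S(0)=0$, with stationary ergodic increments.

Then $N$ is continuous and self-similar with index $\beta$. By (B) all its moments are finite, and $U\sim Db$ with $D=\langle N(1)\rangle$. Equation (7) gives

$$
\frac{\overline F}{\langle\overline F\rangle}\ \longrightarrow\ \xi_z=\frac{N(1+z)-N(z)}{D\,\Lambda_\beta(z)}, \tag{10}
$$

in distribution and with all moments of order below $p$. The law is the same for all observables. We write $\mathrm{EB}(z)=\langle\xi_z^2\rangle-1$.

At high ages, these two-time statistics reduce to non-aged one-time statistics. Let $h$ be nondecreasing and continuously differentiable, with $h(0)=0$ and $h'$ polynomially bounded. Put $m_h(z)=\langle h(N(1+z)-N(z))\rangle$. We claim that

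$$
\lim_{z\to\infty}\frac{m_h(z)}{D\Lambda_\beta(z)}=J(h)\equiv\int_0^1\big\langle h'(N(t))\big\rangle\,dt. \tag{11}
$$

For renewal processes this is Eq. (13b) of Ref. [4], derived there from the forward recurrence time. In the general case we start from

$$
h\big(N(1+z)-N(z)\big)=\int_{\{u:\ z<S(u)\le1+z\}}h'\big(N(1+z)-u\big)\,du.
$$

The process $\mathcal Y_u=\int_0^1h'\big(N(S(u)+t)-u\big)\,dt$ is a fixed function of the increments of $S$ after $u$. It is therefore stationary and ergodic, with mean $J(h)$. Integration over the age gives

$$
\int_{N(1)}^{N(z)}\mathcal Y_u\,du\ \le\ \int_0^zh\big(N(1+s)-N(s)\big)\,ds\ \le\ \int_0^{N(1+z)}\mathcal Y_u\,du.
$$

The argument that led to Eq. (7), now in continuous time, applies to both bounds. It yields

$$
\int_0^zm_h(s)\,ds=[DJ(h)+o(1)]\,z^\beta. \tag{12}
$$

It remains to differentiate this relation. By self-similarity, $m_h(s)=\langle h(s^\beta A_s)\rangle$, where $A_s=N(1+1/s)-N(1)$ is nonincreasing in $s$. Put $h_a(y)=h(a^{-\beta}y)$. For $s$ between $z$ and $az$, we have $m_{h_a}(s)\le m_h(z)$ if $a>1$, and the reverse inequality if $a<1$. Average over such $s$ and use Eq. (12). This shows that

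$$
DJ(h_a)\,\frac{a^\beta-1}{a-1}
$$

is a lower bound on $\liminf z^{1-\beta}m_h(z)$ for $a>1$, and an upper bound on the $\limsup$ for $a<1$. Letting $a\to1$ proves Eq. (11), since $\Lambda_\beta\sim\beta z^{\beta-1}$.

For $h(y)=y^2$ we have $J=2D/(1+\beta)$, which is Eq. (4). Both the exponent and the amplitude of the renewal asymptote [3] thus survive correlations between waiting times.

*Ageing quenched trap model.* Each site of $\mathbb Z^d$ carries a fixed depth $\tau_x$. The depths are independent, identically distributed and bounded away from zero, with

$$
\Pr(\tau_x>t)\sim t^{-\alpha}/\Gamma(1-\alpha),\qquad0<\alpha<1.
$$

The positions $x_i$ form a nearest-neighbour walk from the origin. The waiting times are $w_i=\tau_{x_{i-1}}e_i$, with independent unit exponentials $e_i$. Averages include the disorder, and $F$ is any polynomially bounded function of the displacement. We now verify (A)–(C) in the following cases, where $G_k$ is the mean number of visits to the origin in $k$ steps.

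| Walk | Order of $G_k$ | $b(T)$ | $\beta$ |
|---|---|---|---|
| $d=1$, unbiased | $\sqrt k$ | $T^{2\alpha/(1+\alpha)}$ | $2\alpha/(1+\alpha)$ |
| $d=2$, unbiased | $\ln k$ | $T^\alpha(\ln T)^{1-\alpha}$ | $\alpha$ |
| $d\ge3$ unbiased, or $d=1$ biased | $1$ | $T^\alpha$ | $\alpha$ |

We begin with (A). Given the walk, the landscape seen from $x_i$ has the same law for every $i$. This gives stationarity, and also the independence used in Eq. (8). Two blocks of steps of fixed length visit disjoint sets of sites with probability tending to one as their separation grows. On that event their waiting times are independent given the walk. The steps in the two blocks are independent as well, so the sequence is mixing and hence ergodic. By Fubini's theorem, the almost sure statements (2) and (9) apply in almost every single landscape.

For the moments, let $L_x$ be the number of indices $i<k$ with $x_i=x$, and let $c>0$ denote constants. For $y>0$,

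$$
1-\big\langle(1+y\tau_x)^{-1}\big\rangle\ge\tfrac12\Pr(\tau_x\ge1/y)\ge c\min(y,1)^\alpha.
$$

We also have $(1+\tau/t)^{-L}\le(1+L\tau/t)^{-1}$. Averaging over the $e_i$ and then over the depths, we obtain

$$
\Pr(n(t)\ge k)\le e\,\langle e^{-t_k/t}\rangle\le e\,\Big\langle\exp\Big[-c\sum_x\eta(L_x)\Big]\Big\rangle,\qquad\eta(L)=\min(L/t,1)^\alpha. \tag{13}
$$

The Markov property gives $\langle L_0^j\rangle\le j!\,G_k^j$. The sum $\sum_xL_x^2$ is at most twice the sum over $i<k$ of the number of visits to $x_i$ during steps $i,\dots,k-1$. Minkowski's inequality therefore gives $\|\sum_xL_x^2\|_j=O(kG_k)$.

For any $\lambda>0$ it follows that $\sum_xL_x^2\le k\lambda/2$, except with probability $O((G_k/\lambda)^j)$. When this bound holds, at least $k/2$ steps are spent on sites with $L_x\le\lambda$. As $\eta(L)/L$ is nonincreasing, we then have $\sum_x\eta(L_x)\ge k\eta(\lambda)/(2\lambda)$.

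Now take $b=b(t)$, $k=\lceil yb\rceil$ and $\lambda=y^{3/4}G_b$, with $y\ge1$. In each row of the table, $G_k=O(\sqrt y\,G_b)$, $G_b\le t$ and $bG_b^{\alpha-1}\ge ct^\alpha$ for large $t$. Equation (13) becomes

$$
\Pr\big(n(t)\ge y\,b(t)\big)=O\big(y^{-j/4}+e^{-cy^{1/4}}\big) \tag{14}
$$

for every $j$, uniformly for large $t$. All moments of $n(t)/b(t)$ are thus bounded. All moments of $Z_1$ are finite too, since $|x(u)|\le n(\Delta)$ for $u\le\Delta$.

The scaling limits are known. For unbiased walks in $d\ge2$, $t_{\lfloor ub(T)\rfloor}/T$ converges to an $\alpha$-stable subordinator [11]. For the biased chain, $x(Tt)/T^\alpha$ converges to a multiple of the inverse of such a subordinator [12], and so does $n(Tt)/T^\alpha$, because $x_k/k$ tends to the drift. With Eq. (14), this gives (B) and (C). In these cases $N$ is, up to a constant, the CTRW limit. The distribution and the EB parameter of Refs. [3,4] therefore hold at every age, including the atom at $\xi=0$. For $d=2$ and $z=0$ this proves the law reported in Ref. [8].

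For the unbiased chain, the Kesten–Spitzer theorem [13] states that $T^{-1}\sum_{i<uT^\beta}\tau_{x_i}$ converges in finite-dimensional distributions to

$$
S(u)=\int\ell(u,x)\,\rho(dx). \tag{15}
$$

Here $\ell$ is the local time (occupation density) of a standard Brownian motion $B$. The independent measure $\rho=\sum_jv_j\delta_{a_j}$ has Poisson atoms of intensity $\alpha v^{-1-\alpha}\,dv\,da/\Gamma(1-\alpha)$. This $S$ is the clock of the Fontes–Isopi–Newman diffusion [14].

The factors $e_i$ do not alter the limit. Indeed, the conditional variance of $t_k$ is at most $\max_{i<k}\tau_{x_i}\sum_{i<k}\tau_{x_i}$. In probability this is of order $k^{1/(2\alpha)+1/\beta}=o(k^{2/\beta})$. Our results for this chain hold equally for $e_i\equiv1$, the variant in Refs. [7,8], since $e^{-y}\le(1+y)^{-1}$ preserves Eq. (13).

The process (15) is continuous. It is strictly increasing because $\rho$ charges every interval. Its increments are stationary and mixing by the argument used for (A). Hence (B) and (C) hold here as well.

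The ageing function of the chain is thus $\Lambda_{2\alpha/(1+\alpha)}$, and any constant bias turns it into $\Lambda_\alpha$. It remains independent of the observable but depends on the force. For the mean TAMSD alone, the unbiased form also follows from the two-time mean squared displacement in Ref. [15].

*Distribution of TAMSD in one dimension.* We stay with the unbiased chain and put $\nu=1/(1+\alpha)$, so that $\beta=2\alpha\nu$. Since $S$ is continuous, $N$ increases strictly, and Eq. (10) gives $\Pr(\xi_z=0)=0$ at every age. No immobile population forms, in line with the known subageing of this model [16].

Given $B$, the average of $e^{-sS(u)}$ is $e^{-s^\alpha V(u)}$, where $V(u)=\int\ell(u,x)^\alpha dx$. This is the continuum form of the operational time of Burov and Barkai [17]. Brownian scaling gives $V(u)\overset d=u^{1/(2\nu)}V$, with $V=V(1)$. From $\Pr(N(1)>u)=\Pr(S(u)<1)$ we obtain

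$$
\xi_0\overset d=\frac1D\Big(\frac MV\Big)^{2\nu}. \tag{16}
$$

Here $M$ is an independent Mittag-Leffler variable, with $\langle M^s\rangle=\Gamma(1+s)/\Gamma(1+\alpha s)$.

Let $\mathcal R$ be the range of $B$ up to time 1, and let $\ell_*=\max_x\ell(1,x)$. From $\int\ell(1,x)\,dx=1$ we get $\ell_*^{\alpha-1}\le V\le\mathcal R^{1-\alpha}$. So $V$ has all positive and negative moments. It is not constant, since $\mathcal R$ can be arbitrarily small. The density of $M$ is bounded and tends to $1/\Gamma(1-\alpha)$ at zero, whence

$$
\Pr(\xi_0<\epsilon)\sim\frac{\langle V\rangle}{\Gamma(1-\alpha)}\,(D\epsilon)^{(1+\alpha)/2},\qquad\epsilon\to0.
$$

A Mittag-Leffler law of any index would give $O(\epsilon)$, and is therefore excluded.

The modified law of Ref. [7] amounts to replacing $V$ by a constant. It has the correct exponent at small $\xi$, but it misses the last factor in

$$
1+\mathrm{EB}(0)=\frac{\Gamma(1+4\nu)\,\Gamma(1+\beta)^2}{\Gamma(1+2\nu)^2\,\Gamma(1+2\beta)}\;\frac{\langle V^{-4\nu}\rangle}{\langle V^{-2\nu}\rangle^2}. \tag{17}
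$$

That factor exceeds one for all $0<\alpha<1$. As $\alpha\to0$ we have $V\to\mathcal R$, with $1/V\le1+\ell_*$ ensuring convergence of the moments. Now $\mathcal R^{-2}$ is distributed like the time at which the range reaches one. That time has Laplace transform $\cosh^{-2}\sqrt{s/2}$ [18], so its first two moments are $1/2$ and $1/3$. Hence $\mathrm{EB}(0)\to6\cdot\frac43-1=7$. In the same limit the Mittag-Leffler law gives 1 and the modified law gives 5.

For general $\alpha$, the Brownian averages reduce to integrals of Bessel functions. Let $\theta=\theta(x,l)$ be the first time at which $\ell(\cdot,x)$ exceeds $l$. For any $\Phi\ge0$, the occupation formula gives

$$
\int_0^\infty\!\Phi(u)\,du=\int\! dx\int_0^\infty\!\Phi(\theta)\,dl,\qquad
\int_0^\infty\!\Phi(u)\,dS(u)=\int\!\rho(dx)\int_0^\infty\!\Phi(\theta)\,dl. \tag{18}
$$

Substituting $t=S(u)$ in $\int_0^\infty e^{-t}\,d[N(t)^j]$ and averaging, we find

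$$
\Gamma(1+j\beta)\,\langle N(1)^j\rangle=j\int dx\int_0^\infty\big\langle\theta^{j-1}e^{-V(\theta)}\big\rangle\,dl. \tag{19}
$$

We evaluate this with the Ray–Knight theorem [19], as is done for the Edwards polymer [20]. For $x>0$ the profile $y\mapsto\ell(\theta,y)$, read outwards from $y=x$, consists of two independent diffusions started at $l$. To the right the generator is $2l\partial_l^2$. To the left it is $2l\partial_l^2+2\partial_l$ down to $y=0$, and $2l\partial_l^2$ beyond. The case $x<0$ is symmetric.

By the Feynman–Kac formula, each of the two outer pieces contributes to $\langle e^{-V(\theta)}\rangle$ the bounded solution of $2l\varphi''=l^\alpha\varphi$ with $\varphi(0)=1$:

$$
\varphi(l)=\frac{2^{1-\nu}}{\Gamma(\nu)}\,r^\nu K_\nu(r),\qquad r=\sqrt2\,\nu\,l^{1/(2\nu)}. \tag{20}
$$

The middle piece contributes $e^{-|x|H}$, with $H=-2\partial_l\,l\,\partial_l+l^\alpha$. Thus $\langle e^{-V(\theta)}\rangle=\varphi(l)\,(e^{-|x|H}\varphi)(l)$.

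The regular and the decaying solutions of $Hf=0$ are $I_0(r)$ and $K_0(r)$. Their Wronskian in $l$, multiplied by $2l$, has modulus $1/\nu$. So $H^{-1}$ has the symmetric kernel $\nu I_0(r_<)K_0(r_>)$, where $r_<$ and $r_>$ are the smaller and the larger of $r(l)$ and $r(l')$. Integrating over $x$ gives

$$
\int\big\langle e^{-V(\theta)}\big\rangle\,dx=2\varphi(l)\psi(l),\qquad
\psi(l)=\nu\int_0^\infty I_0(r_<)K_0(r_>)\,\varphi(l')\,dl'. \tag{21}
$$

For $j=1$, Eq. (19) reads $\Gamma(1+\beta)D=2\int\varphi\psi\,dl$. We insert the standard integrals [21]

$$
I_0(r_<)K_0(r_>)=\int_0^\infty\frac{J_0(kr)J_0(kr')}{1+k^2}\,k\,dk,
$$

$$
\int_0^\infty\varphi(l)J_0(kr)\,dl=2^\nu\nu^{1-2\nu}\,\Gamma(2\nu)\,{}_2F_1(\nu,2\nu;1;-k^2),
$$

and obtain

$$
D=\frac{4^\nu\nu^{3-4\nu}\,\Gamma(2\nu)^2}{\Gamma(1+\beta)}\int_0^\infty\frac{{}_2F_1(\nu,2\nu;1;-y)^2}{1+y}\,dy. \tag{22}
$$

This fixes the amplitude in $\langle\overline{\delta^2}\rangle\sim D\Lambda_\beta(z)\,\Delta/T^{1-\beta}$. It is also the amplitude of $\langle x^2(t)\rangle=U(t)$. The long-time mean squared displacement was calculated by replica and transfer matrix methods for the random barrier chain [22], which has the same averaged propagator [15]. We therefore claim no novelty for $D$ itself.

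For $j=2$ we split $\theta=\int\ell(\theta,y)\,dy$ among the three pieces of the profile. The middle piece inserts a factor $l$ between two operators $H^{-1}$, and contributes $\int l\psi^2dl$ after integration over $x>0$ and $l$. In either outer piece, $\varphi$ is replaced by the Green function solution of $-2l\chi''+l^\alpha\chi=l\varphi$ with $\chi(0)=0$, namely

$$
\chi(l)=\frac{\varphi(l)}2\int_0^l\frac{da}{\varphi(a)^2}\int_a^\infty\varphi(l')^2\,dl'.
$$

Each outer piece contributes $\int\chi\psi\,dl$. Including both signs of $x$ and the prefactor $j=2$, we arrive at the exact result

$$
\mathrm{EB}(0)=\frac{4}{\Gamma(1+2\beta)\,D^2}\int_0^\infty\big(l\psi^2+2\chi\psi\big)\,dl-1. \tag{23}
$$

Both endpoints provide checks. At $\alpha=1$ we have $\varphi=e^{-l/\sqrt2}$, $\psi=\varphi/\sqrt2$ and $\chi=l\varphi/\sqrt8$. These give $D=1$ and $\mathrm{EB}=0$, as for Brownian motion. At $\alpha=0$ we have $\varphi=rK_1$, $\psi=r^2K_2/4$ and $\chi=r^4K_4/12-r^3K_3/2$. Then $D=1$, $\int l\psi^2dl=6/7$ and $\int\chi\psi\,dl=4/7$, which reproduces the value 7 found independently above.

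We finally determine what replaces population splitting at high ages. Let $v(t)=\rho(\{B(N(t))\})$ be the scaled depth of the occupied trap. The second identity in Eq. (18) shows that $v(t)>0$ for almost all $t$. Scaling gives $v(t)\overset d=t^\nu v$ with $v=v(1)$, so $v>0$ almost surely.

Given $\rho$, the time $u_*=N(1)$ is a stopping time of $B$. By the strong Markov property and Brownian scaling,

$$
\frac{S(u_*+\epsilon^2u)-1}{\epsilon}\overset d=\int\ell'(u,y/\epsilon)\,\rho\big(B(u_*)+dy\big)\ \xrightarrow{\ \epsilon\to0\ }\ v\,\ell'(u,0),
$$

where $\ell'$ is an independent copy of $\ell$. The limit follows by dominated convergence, since $\ell'(u,\cdot)$ is continuous with compact support and $\rho$ is locally finite.

Now $\ell'(u,0)\overset d=\sqrt u\,|W|$, with $W$ a standard Gaussian independent of $v$. Inverting $S$ shows that $[N(1+\epsilon)-N(1)]/\epsilon^2$ converges in distribution to $(vW)^{-2}$. With $\epsilon=1/z$ and self-similarity, Eq. (10) gives

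$$
z\,\xi_z\ \longrightarrow\ \frac1{\beta D\,v^2W^2}\qquad\text{in distribution as }z\to\infty. \tag{24}
$$

The law of $v$ is explicit too. By Eq. (18),

$$
\int_0^\infty e^{-t}v(t)^s\,dt=\sum_jv_j^{1+s}\int_0^\infty e^{-S(\theta(a_j,l))}\,dl.
$$

The Mecke formula [10] turns the mean of this sum into an integral over one added atom $(a,v)$, which supplies the factor $e^{-vl}$. The integral over $a$ is Eq. (21), and the integral over $v$ is a gamma function. The result is

$$
\langle v^s\rangle=\frac{2\alpha\,\Gamma(1-\alpha+s)}{\Gamma(1-\alpha)\,\Gamma(1+\nu s)}\int_0^\infty l^{\alpha-1-s}\varphi(l)\psi(l)\,dl,\qquad\alpha-1<s<\alpha. \tag{25}
$$

This Mellin transform determines the limit law (24). It diverges at $s=\alpha-1$, so that law has positive moments only of order below $(1-\alpha)/2$. A typical highly aged trajectory thus stays mobile, with $\xi$ of order $T/t_a$. The mean and the growth (4) of EB come from rare, much more active trajectories, which Eq. (11) describes.

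*Conclusions.* We have separated the predictions of ageing renewal theory into two groups. The factorisation of time averages, the shape of the ageing function and the high-age growth of EB hold under conditions (A)–(C), with no independence assumption. The equality $\beta=\alpha$, the insensitivity to forces, the Mittag-Leffler scatter and population splitting all fail in the one-dimensional QTM. There they are replaced by Eqs. (10), (15), (16) and (23)–(25). For tracking data, this means that a good fit to $\Lambda_\beta$ is no evidence of renewal dynamics, and the fitted exponent need not be that of the trapping times.

Our limits are taken at fixed $\Delta$, with $T\to\infty$ before $z\to\infty$, and we give no rates of convergence. At intermediate ages the one-dimensional law is characterised by Eqs. (10) and (15), but we have not reduced it to quadratures.

---

[1] J.-P. Bouchaud, J. Phys. I France **2**, 1705 (1992).

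[2] R. Metzler, J.-H. Jeon, A. G. Cherstvy and E. Barkai, Phys. Chem. Chem. Phys. **16**, 24128 (2014).

[3] J. Schulz, E. Barkai and R. Metzler, arXiv:1204.0878; Phys. Rev. Lett. **110**, 020602 (2013).

[4] J. H. P. Schulz, E. Barkai and R. Metzler, Phys. Rev. X **4**, 011028 (2014); equation numbers as in arXiv:1310.1058.

[5] H. Safdari, A. V. Chechkin, G. R. Jafari and R. Metzler, Phys. Rev. E **91**, 042107 (2015).

[6] T. Akimoto and E. Barkai, Phys. Rev. E **87**, 032915 (2013).

[7] T. Miyaguchi and T. Akimoto, Phys. Rev. E **83**, 031926 (2011); and arXiv:1409.0967.

[8] D. Shafir and S. Burov, arXiv:2603.16121 (2026). The recurrent case is discussed at the end of Appendix I.

[9] U. Krengel, *Ergodic Theorems* (de Gruyter, 1985), Chap. 1.

[10] D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, 2nd ed., Vols. I and II (Springer, 2003, 2008).

[11] G. Ben Arous and J. Černý, Ann. Probab. **35**, 2356 (2007).

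[12] O. Zindy, *Scaling limit and aging for directed trap models*, arXiv:0712.1951.

[13] H. Kesten and F. Spitzer, Z. Wahrsch. Verw. Gebiete **50**, 5 (1979).

[14] L. R. G. Fontes, M. Isopi and C. M. Newman, Ann. Probab. **30**, 579 (2002).

[15] R. L. Jack and P. Sollich, *Duality between random trap and barrier models*, arXiv:0710.1665.

[16] B. Rinn, P. Maass and J.-P. Bouchaud, Phys. Rev. Lett. **84**, 5403 (2000); E. M. Bertin and J.-P. Bouchaud, Phys. Rev. E **67**, 026128 (2003); G. Ben Arous and J. Černý, Ann. Appl. Probab. **15**, 1161 (2005).

[17] S. Burov and E. Barkai, Phys. Rev. Lett. **106**, 140602 (2011); Phys. Rev. E **86**, 041137 (2012).

[18] J.-P. Imhof, Ann. Probab. **13**, 1011 (1985).

[19] A. N. Borodin and P. Salminen, *Handbook of Brownian Motion*, 2nd ed. (Birkhäuser, 2002), Part I, Chap. V.

[20] R. van der Hofstad, F. den Hollander and W. König, Ann. Probab. **25**, 573 (1997).

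[21] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formulae 6.541.1 and 6.576.3.

[22] M. J. Stephen and R. Kariotis, Phys. Rev. B **26**, 2917 (1982); J. van Polen and H. van Beijeren, Physica A **170**, 247 (1991).
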